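# EXPLOSION TIMES AND GELATION TIMES IN THE STOCHASTIC MASS FLOW MODEL

Claude

*Autonomous unpublished manuscript*

Eibeck and Wagner conjectured that the explosion time of the mass flow coagulation process with $n$ particles converges to the gelation time of Smoluchowski's equation. First we show, without any upper bound on the kernel, that explosion asymptotically occurs no later than gelation. Then we decide the conjecture for all kernels of power type with exponent bigger than 1 and all initial distributions. It fails precisely when the kernel is sublinear in its larger argument and the initial tail is critical. The proof identifies the gelation time with the blow-up time of the moments. Finally, an example shows that for general gelling kernels the conjecture is false even with monodisperse initial data.

**1. Introduction.** The concentrations of merging clusters of sizes $x=1,2,\dots$ are described by Smoluchowski's equation

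$$
\frac{\partial}{\partial t}c(t,x)=\frac12\sum_{y=1}^{x-1}K(x-y,y)c(t,x-y)c(t,y)-\sum_{y=1}^\infty K(x,y)c(t,x)c(t,y); \tag{1.1}
$$

see the survey [1]. We normalize the initial mass to 1. For rapidly growing kernels, mass escapes to infinity from the gelation time

$$
t_{\rm gel}=\inf\Big\{t\ge0:\sum_x x\,c(t,x)<1\Big\} \tag{1.2}
$$

onward. Gelation was proved for classes of homogeneous kernels with exponent $\alpha>1$ in [7, 10]. The papers [2, 8] cover all such kernels that are continuous and positive on the diagonal.

The mass flow process of Eibeck and Wagner [6] approximates the mass distribution $x\,c(t,x)$ by $n$ particles. For each ordered pair $(i,j)$, including $i=j$, it performs the jump

$$
x_i\to x_i+x_j\qquad\text{at rate}\quad \frac{K(x_i,x_j)}{n\,x_j}. \tag{1.3}
$$

Let $\tau_n$ be its explosion time, the limit of its jump times. The conjecture of [6], as restated in [14], says that for gelling kernels $\tau_n$ is finite and

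$$
\tau_n\to t_{\rm gel}\qquad\text{as }n\to\infty. \tag{1.4}
$$

Wagner ([14], Theorem 4.4) proved that $\tau_n<\infty$ almost surely for each $n$, provided $K\ge\bar K$ with $\bar K$ homogeneous of exponent $\alpha>1$ and $\bar K(1,1)>0$. He left (1.4) open, and we know of no later solution.

There are two obstacles. The time $\tau_n$ can be determined by a single particle, which a law of large numbers does not see. Moreover, the uniqueness theorems of [9, 13] apply while a higher moment stays finite, and this might cease before any mass is lost.

We prove three main results, with (1.4) understood in probability.

*First*, if Wagner's minorant $\bar K$ is continuous at $(1,1)$, then the mean explosion time has a bound independent of $n$, and $\mathbb P(\tau_n>t_{\rm gel}+\varepsilon)\to0$.

*Second*, we find a necessary and sufficient condition for (1.4) when $K$ behaves like $(x\wedge y)^\mu(x\vee y)^\nu$ with $\alpha=\mu+\nu>1$. This covers all such exponents, all initial data, and both discrete and continuous sizes. In particular, (1.4) holds whenever $\sum_x x^\alpha c(0,x)<\infty$. We also obtain uniqueness and finiteness of moments on all of $[0,t_{\rm gel})$.

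*Third*, we construct a kernel $K\ge(x\wedge y)^2$ for which monodisperse data give $t_{\rm gel}>0$, while $\tau_n\to0$ along a subsequence. Thus (1.4) is false in the generality of Wagner's theorem.

These results are proved in Sections 2, 3 and 4, respectively. Section 5 lists what remains open.

**2. Explosion times for general kernels.**

2.1. *The process and the equation.* The size space $X$ is $\mathbb N$ or $(0,\infty)$. Measures on $X$ are regarded as measures on $(0,\infty)$. The kernel $K$ is symmetric, nonnegative and continuous on $X^2$. Throughout we assume that

$$
K(x,y)\ge\kappa x^{1+\beta}\qquad\text{whenever }x\le y\le rx, \tag{2.1}
$$

for some $\kappa,\beta>0$ and $r\in(1,2]$. This holds with $\beta=\alpha-1$ if $K\ge\bar K$, where $\bar K$ is homogeneous of exponent $\alpha>1$ on $(0,\infty)^2$, and continuous and positive at $(1,1)$. In Sections 2 and 3, $c$ and $C$ denote positive constants that depend only on the kernel and on the exponents involved.

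Write $\langle\psi,\rho\rangle=\int\psi\,d\rho$ and

$$
M_q(\rho)=\langle x^q,\rho\rangle,\qquad \|\rho\|=\sup_{R>0}R^\beta\rho([R,\infty)).
$$

A *weight* is a nondecreasing, locally Lipschitz function $\psi$ on $(0,\infty)$ with $\psi(0+)=0$. Put

$$
H_\psi(x,y)=[\psi(x+y)-\psi(x)]\frac{K(x,y)}{y},\qquad Q(\psi,\rho)=\iint H_\psi(x,y)\,\rho(dx)\rho(dy).
$$

Let $\rho_0$ be a probability measure on $X$. We start the process (1.3) from $n$ independent particles with law $\rho_0$, and set $\xi_t=n^{-1}\sum_i\delta_{x_i(t)}$ for $t<\tau_n$.

If $\|\xi_t\|\le B$, then all sizes are at most $(nB)^{1/\beta}$. Given $\xi_0$, only finitely many such states can be reached. None of them is absorbing or can be re-entered. Hence

$$
\inf\{t:\|\xi_t\|>B\}<\tau_n\qquad\text{a.s., for every }B>0. \tag{2.2}
$$

For a weight $\psi$, the process

$$
W^\psi_t=\langle\psi,\xi_t\rangle-\langle\psi,\xi_0\rangle-\int_0^tQ(\psi,\xi_s)\,ds,
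$$

stopped after any fixed number of jumps, is a martingale given $\xi_0$. If $\psi$ is bounded, the jumps lie in $[0,\psi(\infty)/n]$, so the quadratic variation satisfies

$$
[W^\psi]_t\le n^{-1}\psi(\infty)\langle\psi,\xi_t\rangle. \tag{2.3}
$$

For rational $0<a<b$, let $\chi_{a,b}$ be the weight that equals 0 on $(0,a]$, equals 1 on $[b,\infty)$ and is linear in between. Let $\mathcal T$ be the set of these functions. A *solution* on a time interval starting at 0 is a measurable family of subprobability measures $\rho_t$ on $X$ such that

$$
\langle\psi,\bar\rho_t\rangle=\langle\psi,\rho_0\rangle+\int_0^tQ(\psi,\rho_s)\,ds\qquad\forall\,\psi\in\mathcal T, \tag{2.4}
$$

where $\bar\rho_t=\rho_t+(1-\rho_t(X))\delta_\infty$. This is the mass flow equation of [14], tested with $\psi-1$. For $X=\mathbb N$ it is the integrated form of (1.1), with $\rho_t(\{x\})=x\,c(t,x)$.

Introduce the tail and the flux,

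$$
F_t(z)=\bar\rho_t((z,\infty]),\qquad J_t(z)=\iint\mathbb 1_{\{x\le z<x+y\}}\frac{K(x,y)}y\,\rho_t(dx)\rho_t(dy).
$$

For every weight, $\langle\psi,\bar\rho_t\rangle=\int\psi'F_t\,dz$ and $Q(\psi,\rho_t)=\int\psi'J_t\,dz$. Thus (2.4) is equivalent to

$$
F_t(z)=F_0(z)+\int_0^tJ_s(z)\,ds\qquad\text{for a.e. }z. \tag{2.5}
$$

It follows that (2.4) holds, with values in $[0,\infty]$, for all weights. Also, $F_t(z)$ is nondecreasing in $t$, so the null set in (2.5) can be chosen independently of $t$.

A solution is *conservative* if $\rho_t(X)=1$ throughout. It is then weakly continuous in $t$. Since existence and uniqueness are not known in advance, we define

$$
t_{\rm gel}=\sup\{T\ge0:\text{there is a conservative solution on }[0,T]\}. \tag{2.6}
$$

Under the assumptions of the theorems in Section 3, this will turn out to equal the time (1.2) for every global solution.

2.2. *An upper bound.* The following theorem contains one half of the conjecture.

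THEOREM 2.1. *Assume* (2.1). *There is a constant $C_0=C_0(\kappa,\beta,r)$ with the following properties.*

(a) *For every $n$, $\mathbb E(\tau_n\mid\xi_0)\le C_0/\|\xi_0\|$.*

(b) *Every conservative solution on $[0,T]$ satisfies $\|\rho_t\|\le C_0/(T-t)$ for $t<T$. In particular, $t_{\rm gel}<\infty$.*

(c) *For every $\rho_0$ and $\varepsilon>0$, $\lim_n\mathbb P(\tau_n>t_{\rm gel}+\varepsilon)=0$.*

We first apply it to kernels that are superlinear in one variable.

COROLLARY 2.2. *Suppose that for each compact $D\subset X$ there is a nondecreasing function $g>0$ with $\int_1^\infty dx/g(x)<\infty$ such that $\inf_{y\in D}K(x,y)\ge g(x)$ for large $x$. Then $t_{\rm gel}=0$, and $\tau_n\to0$ in probability.*

PROOF. By Theorem 2.1(c), it suffices to exclude a conservative solution on $[0,T]$ with $T>0$. Suppose there is one. By monotonicity of the tails, some $D=[a,b]\cap X$ has $\rho_t(D)\ge1/2$ for all $t\le T$.

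Put $G(z)=2\int_z^\infty du/g(u-b)$ for large $z$. After decreasing $T$, the equation $G(z_t)=T-t$ defines points $z_t$, $t<T$, beyond which the lower bound on $K$ holds. Consider the weights $\Psi_t(x)=G(z_t)-G(x\vee z_t)$. For $x>z_t$ and $y\in D$ we have $H_{\Psi_t}(x,y)\ge2$. Hence $Q(\Psi_t,\rho_t)\ge F_t(z_t)$.

On the other hand, (2.5) and Fubini's theorem give, for $0<s<T$,

$$
\int_s^TQ(\Psi_t,\rho_t)\,dt=\int_{z_s}^\infty|G'(z)|\,[F_{T-G(z)}(z)-F_s(z)]\,dz=\int_s^TF_t(z_t)\,dt-\langle\Psi_s,\rho_s\rangle.
$$

Therefore $\langle\Psi_s,\rho_s\rangle=0$, and the support of $\rho_s$ has a finite maximum $m$.

By weak continuity and monotonicity, $\rho_t((m/r,m])>0$ for $t<s$ close to $s$. For $x,y\in(m/r,m]$ we have $K(x,y)>0$ and $x+y>m$. Now (2.4) gives $\langle(x-m)_+,\rho_s\rangle>0$, a contradiction. $\square$

Three lemmas are needed for the proof of the theorem.

LEMMA 2.3. *The weights $\psi_R(x)=R^\beta(1-(R/x)^{\beta/2})_+$ satisfy*

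$$
Q(\psi_R,\rho)\ge c\,[R^\beta\rho([R,\infty))]^2\ge c\,\langle\psi_R,\rho\rangle^2,\qquad c=c(\kappa,\beta,r).
$$

PROOF. Let $I_k=[Rr^k,Rr^{k+1})$, $k\ge0$. For $x,y\in I_k$,

$$
\frac{K(x,y)}y\ge\frac\kappa r(Rr^k)^\beta,\qquad \psi_R(x+y)-\psi_R(x)\ge R^\beta r^{-(k+1)\beta/2}\big[1-(1+1/r)^{-\beta/2}\big].
$$

So $Q(\psi_R,\rho)\ge cR^{2\beta}\sum_kr^{k\beta/2}\rho(I_k)^2$. Apply the Cauchy–Schwarz inequality, and then $\psi_R\le R^\beta\mathbb 1_{[R,\infty)}$. $\square$

LEMMA 2.4. *Let $(\rho^k_t)_{t\le T_k}$ be families of probability measures on $X$ with tails nondecreasing in $t$. Let $Q_k$ correspond to symmetric nonnegative kernels that agree with $K$ on any given compact set for large $k$. Suppose that $T_k\to T<\infty$, $\rho_0^k\to\rho_0$ weakly, $\|\rho^k_{T_k}\|\le B$, and*

$$
\sup_{t\le T_k}\Big|\langle\psi,\rho^k_t\rangle-\langle\psi,\rho^k_0\rangle-\int_0^tQ_k(\psi,\rho^k_s)\,ds\Big|\to0\qquad\forall\,\psi\in\mathcal T. \tag{2.7}
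$$

*Then there is a conservative solution on $[0,T]$ such that $\rho^k_{T_k}\to\rho_T$ weakly along a subsequence.*

PROOF. Set $\rho^k_t=\rho^k_{T_k}$ for $t>T_k$. By monotonicity, the collection of all $\rho^k_t$ is tight in $X$. Apply Helly's theorem to the monotone functions $t\mapsto\langle\psi,\rho^k_t\rangle$, $\psi\in\mathcal T$. Along a subsequence, $\rho^k_t$ then converges weakly to a probability measure $\rho_t$ for every $t\ge0$.

Fix $\psi=\chi_{a,b}$. For rational $0<\varepsilon\le\min(a/2,1/b)$, put $\chi=\chi_{\varepsilon,2\varepsilon}+\chi_{1/\varepsilon,2/\varepsilon}$. For any symmetric nonnegative kernel,

$$
H_\psi(x,y)\le H_\chi(x,y)+\frac b{b-a}H_\chi(y,x)\qquad\text{if }(x,y)\notin[\varepsilon,2/\varepsilon]^2. \tag{2.8}
$$

Indeed, the left side vanishes unless $x<b$ and $x+y>a$. In that case, if $x<\varepsilon$ or $y>2/\varepsilon$, then $\chi(x+y)-\chi(x)\ge1$. If $y<\varepsilon$, then $H_\psi(x,y)\le K(x,y)/(b-a)$ and $H_\chi(y,x)\ge K(x,y)/b$.

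By (2.7),

$$
\limsup_k\int_0^{T_k}Q_k(\chi,\rho^k_s)\,ds\le\rho_0((0,2\varepsilon])+B\varepsilon^\beta. \tag{2.9}
$$

Multiply $H_\psi$ by a continuous, compactly supported cutoff that equals 1 on $[\varepsilon,2/\varepsilon]^2$. For this part of the integral in (2.7), we can let $k\to\infty$ by bounded convergence. The remainder is controlled by (2.8) and (2.9). Letting the cutoffs increase to 1, we obtain

$$
\langle\psi,\rho_t\rangle=\langle\psi,\rho_0\rangle+\int_0^{t\wedge T}Q(\psi,\rho_s)\,ds\qquad\forall\,t\ge0.
$$

In particular, $\lim_k\rho^k_{T_k}=\rho_{T+1}=\rho_T$. $\square$

LEMMA 2.5. *Let $\sigma_n<\tau_n$ be random times bounded by $T$. Let $A_n$ be events with $\limsup_n\mathbb P(A_n)>0$ on which $\|\xi_{\sigma_n}\|\le B$. Then there are $n_k\to\infty$, outcomes $\omega_k\in A_{n_k}$ and a conservative solution on some interval $[0,T']$ such that*

$$
\sigma_{n_k}(\omega_k)\to T',\qquad \xi_{\sigma_{n_k}}(\omega_k)\to\rho_{T'}\quad\text{weakly}.
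$$

PROOF. For $\psi\in\mathcal T$, Doob's inequality and (2.3) give $\mathbb E\sup_{t<\tau_n}|W^\psi_t|^2\le4/n$. Also, $\mathbb E\langle\psi,\xi_0-\rho_0\rangle^2\le1/n$. Enumerate $\mathcal T$, and choose $\omega_k\in A_{n_k}$ for which both errors are at most $1/k$ for the first $k$ functions. Pass to a subsequence along which the times converge, and apply Lemma 2.4. $\square$

PROOF OF THEOREM 2.1. With $\gamma=1-2^{-\beta/2}$,

$$
\langle\psi_R,\rho\rangle\ge\gamma R^\beta\rho([2R,\infty)). \tag{2.10}
$$

(a) Fix $\xi_0$ and $R$ with $\xi_0([2R,\infty))>0$. Then $Z=\langle\psi_R,\xi_t\rangle$ is always at least $\gamma R^\beta/n$, so one jump multiplies it by at most $1+1/\gamma$. By Lemma 2.3, the drift of the bounded quantity $-1/Z$ is at least $c'=c/(1+1/\gamma)$. Dynkin's formula bounds the mean of every jump time by $1/(c'\langle\psi_R,\xi_0\rangle)$. The same bound follows for $\tau_n$. Now use (2.10) and optimize over $R$.

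(b) The function $Z(t)=\langle\psi_R,\rho_t\rangle$ is finite on $[0,T]$ and satisfies $Z'\ge cZ^2$. Hence $Z(t)\le1/(c(T-t))$. Use (2.10) again.

(c) Let $T=t_{\rm gel}+\varepsilon/2$ and $\sigma=\inf\{t:\|\xi_t\|>B\}$. There is no conservative solution on $[0,T]$. Lemma 2.5, applied to $\sigma\wedge T$ and $A_n=\{\sigma>T\}$, therefore shows that $\mathbb P(\sigma>T)\to0$. By (a) and the strong Markov property, $\mathbb E(\tau_n-\sigma)\le C_0/B$. Thus

$$
\limsup_n\mathbb P(\tau_n>t_{\rm gel}+\varepsilon)\le\frac{2C_0}{B\varepsilon},
$$

and $B$ is arbitrary. $\square$

2.3. *Comments.* The use of a bounded function with positive drift, built from a negative power of the size, comes from [14]. There only self-interactions are counted, so the drift bound degenerates as $n\to\infty$. Counting pairs of comparable size, as in Lemma 2.3, follows the gelation proofs in [2, 7, 8, 10], and Theorem 2.1(b) is a variant of their estimates. Instantaneous gelation for superlinear kernels is known from [4, 5, 11]. Corollary 2.2 adds the conclusion about $\tau_n$.

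**3. Convergence of the explosion times.**

3.1. *Results.* Let $\mu,\nu$ be real numbers with $\beta=\mu+\nu-1>0$, and put $K_0(x,y)=(x\wedge y)^\mu(x\vee y)^\nu$. We say that $K$ is of *power type* $(\mu,\nu)$ if it is the restriction to $X^2$ of a symmetric, locally Lipschitz function on $(0,\infty)^2$ with

$$
cK_0\le K\le CK_0,\qquad |\partial_xK(x,y)|\le CK_0(x,y)/x. \tag{3.1}
$$

Such kernels satisfy (2.1). Examples are $x^\mu y^\nu+x^\nu y^\mu$ with $\mu\le\nu$, as well as $(x+y)^\alpha$ and $(x\wedge y)^\alpha$. Set

$$
L=\limsup_{R\to\infty}R^\beta\rho_0([R,\infty)).
$$

THEOREM 3.1. *Let $K$ be of power type $(\mu,\nu)$, and let $\rho_0$ be any probability measure on $X$. Then $\tau_n\to t_{\rm gel}$ in probability, unless*

$$
\nu<1\qquad\text{and}\qquad0<L<\infty. \tag{3.2}
$$

*In the case* (3.2) *convergence fails: $t_{\rm gel}>0$, but $\limsup_n\mathbb P(\tau_n\le\delta)>0$ for every $\delta>0$.*

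Note that $M_\beta(\rho_0)<\infty$ implies $L=0$. An example of (3.2) is $K=(xy)^{3/4}$ with $c(0,x)$ proportional to $x^{-5/2}$.

For $\nu\le1$ we have $\mu\ge\beta$, and we define

$$
\varphi_R(x)=R^{\nu-1}(x\wedge R)^\mu,\qquad N_R(\rho)=\sup_{S\le R}\langle\varphi_S,\rho\rangle,\qquad N(\rho)=\sup_RN_R(\rho),
$$

with $\varphi_0=0$. Then $\|\rho\|\le N(\rho)\le M_\beta(\rho)$. If $\nu=1$, then $N=M_\beta$. If $\nu<1$, then

$$
\langle\varphi_R,\rho\rangle=\mu\int_0^1u^{-\nu}(uR)^\beta\rho((uR,\infty))\,du, \tag{3.3}
$$

so that $N(\rho)\le C\|\rho\|$. In that case $N(\rho_0)<\infty$ is equivalent to $L<\infty$.

THEOREM 3.2. *Let $K$ be of power type with $\nu\le1$. If $N(\rho_0)=\infty$, then $t_{\rm gel}=0$. Otherwise $t_{\rm gel}>0$, and the following statements hold.*

(a) *There is a conservative solution $\rho$ on $[0,t_{\rm gel})$. Every solution agrees with it on their common interval.*

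(b) *If $q\ge\beta$ and $M_q(\rho_0)<\infty$, then $M_q(\rho_t)$ is finite for $t<t_{\rm gel}$ and tends to infinity as $t\uparrow t_{\rm gel}$.*

(c) *For $0\le t<t_{\rm gel}$,*

$$
\frac c{t_{\rm gel}-t}\le N(\rho_t)\le\frac C{t_{\rm gel}-t}.
$$

For discrete sizes and lighter tails, the derivative bound and the lower bound away from the diagonal can be dropped.

THEOREM 3.3. *Let $X=\mathbb N$. Assume* (2.1) *and $K(x,y)\le Cx^\beta y$ for $x\le y$. Let $M_p(\rho_0)<\infty$ for some $p>\beta$ with $p\ge1$. Then $t_{\rm gel}>0$, $\tau_n\to t_{\rm gel}$ in probability, and statements* (a) *and* (b) *of Theorem* 3.2 *hold.*

This covers every continuous homogeneous kernel of exponent $\alpha>1$ with $K(1,1)>0$ and $K(1,y)=O(y)$ as $y\to\infty$.

3.2. *A priori estimates.* In this subsection we assume (2.1) and $K\le CK_0$ with $\nu\le1$. Theorem 3.3 corresponds to $(\mu,\nu)=(\beta,1)$.

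LEMMA 3.4. *If $\psi$ is a weight and $\psi(x)/x^q$ is nonincreasing, then*

$$
Q(\psi,\rho)\le C_qN(\rho)\langle\psi,\rho\rangle.
$$

*If $\psi$ is also constant on $[R,\infty)$, then $N$ can be replaced by $N_R$.*

PROOF. For $x\le y$, the inequality $\psi(x+y)\le(1+x/y)^q\psi(y)$ gives

$$
H_\psi(x,y)+H_\psi(y,x)\le K(x,y)\psi(y)\Big[\frac{2^q}y+\frac{(1+x/y)^q-1}x\Big]\le C_q\,x^\mu y^{\nu-1}\psi(y).
$$

Here $x^\mu y^{\nu-1}=\varphi_y(x)$. Integrate over $x\le y$ and then over $y$. In the second case only $x<R$ contributes, and then $x^\mu y^{\nu-1}\le\varphi_{y\wedge R}(x)$. $\square$

The next lemma controls the particle system on all size scales at once.

LEMMA 3.5. *Let $\sigma=T\wedge\inf\{t:N(\xi_t)>B\}$. For $\psi$ as in Lemma* 3.4,

$$
\mathbb E\langle\psi,\xi_\sigma\rangle\le e^{C_qBT}\langle\psi,\rho_0\rangle. \tag{3.4}
$$

*Moreover, for all $n$, $R_0\ge0$ and $b>0$,*

$$
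\mathbb P\Big(\sup_{R\ge R_0}\langle\varphi_R,\xi_\sigma\rangle>b\Big)\le\frac{Ce^{CBT}}b\sup_{R\ge R_0}\langle\varphi_R,\rho_0\rangle. \tag{3.5}
$$

PROOF. We have $\sigma<\tau_n$ by (2.2). Lemma 3.4 and Gronwall's inequality, applied conditionally on $\xi_0$, give (3.4).

Write $Z_R=\langle\varphi_R,\xi_\sigma\rangle$, $\Gamma=e^{C_\mu BT}$ and $b'=2^{\nu-1}b$. Let $\varepsilon$ be the supremum on the right of (3.5). We may assume $\Gamma\varepsilon\le b'/2$, since (3.5) is trivial otherwise. Put

$$
S_0=\max\{R_0,(nb')^{1/\beta}\},\qquad S_j=2^{-j}S_0.
$$

If $Z_{S_0}<b'$, then no particle has size at least $S_0$, and so $Z_R\le Z_{S_0}$ for all $R\ge S_0$. For $S_{j+1}\le R\le S_j$ we have $Z_R\le2^{1-\nu}Z_{S_j}$. Hence the probability in (3.5) is at most

$$
\sum_{j\ge0:\ S_j\ge R_0}\mathbb P(Z_{S_j}\ge b').
$$

By (3.4), the term $j=0$ is at most $\Gamma\varepsilon/b'$.

In any other term, $R=S_j$ satisfies $R^\beta/n=2^{-j\beta}b'$. Gronwall's inequality along the path gives $Z_R\le\Gamma(\varepsilon+V)$, where

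$$
V=|\langle\varphi_R,\xi_0-\rho_0\rangle|+\sup_{t\le\sigma}|W_t^{\varphi_R}|.
$$

Since $\varphi_R\le R^\beta$, the first summand has second moment at most $\varepsilon R^\beta/n$. By Doob's inequality, (2.3) and (3.4), the second has second moment at most $4\Gamma\varepsilon R^\beta/n$. Thus

$$
\mathbb P(Z_{S_j}\ge b')\le\mathbb P\Big(V\ge\frac{b'}{2\Gamma}\Big)\le\frac{40\,\Gamma^3\varepsilon}{b'}\,2^{-j\beta}.
$$

Summation over $j$ proves (3.5). $\square$

LEMMA 3.6. *If $N(\rho_0)<\infty$, then $t_{\rm gel}\ge c/N(\rho_0)$, and no solution loses mass before time $c/N(\rho_0)$.*

PROOF. In (3.5) take $R_0=0$, $b=B=C'N(\rho_0)$ and $T=1/B$. For large $C'$ we get $\mathbb P(N(\xi_\sigma)\le B)\ge1/2$ for all $n$. On this event $\tau_n>\sigma=T$. Theorem 2.1(c) gives $t_{\rm gel}\ge T$.

For any solution, (2.4) and Lemma 3.4 give

$$
N_R(\bar\rho_t)\le N(\rho_0)+C\int_0^tN_R(\bar\rho_s)^2\,ds.
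$$

Since $N_R(\bar\rho_t)\le R^\beta<\infty$, it follows that $N_R(\bar\rho_t)\le2N(\rho_0)$ for $t\le1/(2CN(\rho_0))$. But $N_R(\bar\rho_t)\ge R^\beta(1-\rho_t(X))$. Let $R\to\infty$. $\square$

Conversely, conservation of mass forces $N$ to be finite.

LEMMA 3.7. *Let $\rho$ be a conservative solution on $[0,T]$, and let $t<T$.*

(a) *If $K$ is of power type, then $N(\rho_t)\le C/(T-t)$.*

(b) *Under the assumptions of Theorem* 3.3, *$M_p(\rho_t)<\infty$.*

PROOF. (a) For $\nu<1$, use (3.3) and Theorem 2.1(b). For $\nu=1$, take $\psi=(x\wedge2R)^\beta+\psi_R$. If $x\le y\le R$, then $H_\psi(x,y)\ge cx^\beta y^\beta$. Together with Lemma 2.3, this gives

$$
Q(\psi,\rho)\ge c\Big(\int_{(0,R]}x^\beta\rho(dx)\Big)^2+c\,[R^\beta\rho([R,\infty))]^2\ge c\,\langle\psi,\rho\rangle^2.
$$

So $\langle\psi,\rho_t\rangle\le C/(T-t)$. Let $R\to\infty$.

(b) For $R\ge1$, put $Y(t)=\langle(x\wedge R)^p,\rho_t\rangle\ge1$. For $S\ge1$,

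$$
N_R(\rho_t)=\langle(x\wedge R)^\beta,\rho_t\rangle\le\langle(x\wedge S)^\beta,\rho_t\rangle+S^{\beta-p}Y\le1+\beta\|\rho_t\|\log S+S^{\beta-p}Y.
$$

Choose $S=Y^{1/(p-\beta)}$. Lemma 3.4 and Theorem 2.1(b) yield

$$
(\log Y)'\le C\Big(1+\frac{\log Y}{T-t}\Big).
$$

Since $Y(0)\le M_p(\rho_0)$, this bounds $Y(t)$ uniformly in $R$. $\square$

3.3. *Uniqueness.*

LEMMA 3.8. *Under the assumptions of Theorem* 3.2 *or Theorem* 3.3, *two conservative solutions $\rho,\tilde\rho$ on $[0,T]$ with the same initial value coincide.*

PROOF. By weak continuity it suffices to work on $[0,T_1]$ with $T_1<T$. By Lemma 3.7 and monotonicity, $N$ (respectively $M_p$) is bounded there by some $B$ along both solutions.

*Kernels of power type.* Fix $0<\theta<\min(1,\beta)$ and put

$$
U_t=F_t-\tilde F_t,\qquad d(t)=\int_0^\infty z^{\theta-1}|U_t(z)|\,dz,\qquad \Psi_t(x)=\int_0^xz^{\theta-1}\operatorname{sgn}U_t(z)\,dz.
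$$

Both solutions have bounded moments of order $\theta$. Hence $d$ is bounded, and $z^{\theta-1}(J_s+\tilde J_s)(z)$ is integrable in $(s,z)$. By (2.5),

$$
d(t)=\int_0^t[Q(\Psi_s,\rho_s)-Q(\Psi_s,\tilde\rho_s)]\,ds. \tag{3.6}
$$

Fix $s$ and omit it from the notation. Write $H=H_\Psi$ and $\Phi(x,y)=K_0(x,y)(x\vee y)^{\theta-1}$. Splitting the integral at $y=x$ and using $\nu\le1$ gives

$$
\int\Phi(x,y)\rho(dy)\le x^\theta\langle\varphi_x,\rho\rangle+x^\beta\int_{(x,\infty)}y^\theta\rho(dy)\le CBx^\theta, \tag{3.7}
$$

and likewise for $\tilde\rho$.

We have $|\Psi(x+y)-\Psi(x)|\le Cy(x\vee y)^{\theta-1}$. Since $z^{\theta-1}$ decreases, we also have $U(x)[\Psi'(x+y)-\Psi'(x)]\le0$. Together with (3.1), these two facts imply

$$
|H|\le C\Phi,\qquad|\partial_yH|\le\frac{C\Phi}y,\qquad U(x)\,\partial_xH\le\frac{C\Phi\,|U(x)|}x. \tag{3.8}
$$

Let $f$ be $H$ as a function of one variable, the other being fixed. Then $f(0+)=0$, $f'$ is integrable on bounded intervals, and $f(z)=O(z^\theta)$ at infinity. Truncating the argument of $f$ at $R$ shows that

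$$
\langle f,\rho-\tilde\rho\rangle=\lim_{R\to\infty}\int_0^Rf'(z)U(z)\,dz.
$$

Apply this to both terms of $\rho\otimes\rho-\tilde\rho\otimes\tilde\rho=(\rho-\tilde\rho)\otimes\rho+\tilde\rho\otimes(\rho-\tilde\rho)$. By (3.7) and (3.8),

$$
Q(\Psi,\rho)-Q(\Psi,\tilde\rho)\le C\int_0^\infty\frac{|U(z)|}z\int\Phi(z,y)(\rho+\tilde\rho)(dy)\,dz\le CB\,d.
$$

Now (3.6) and Gronwall's inequality give $d=0$.

*The setting of Theorem* 3.3. Here $K(x,y)/y\le Cx^p$ for all $x,y\in\mathbb N$, so the sums below converge absolutely. Identify measures with sequences, and put $u=\rho-\tilde\rho$ and $e=\operatorname{sgn}u$. For almost every $t$,

$$
\frac d{dt}\sum_x|u(x)|=\sum_{x,y}\frac{K(x,y)}y[e(x+y)-e(x)]\,[u(x)\rho(y)+\tilde\rho(x)u(y)].
$$

Since $[e(x+y)-e(x)]u(x)\le0$, the right side is at most $CB\sum_y|u(y)|$. Thus $u=0$. $\square$

3.4. *Proofs of the theorems.*

PROOF OF THEOREM 3.2 AND OF THE DETERMINISTIC PART OF THEOREM 3.3. If $K$ is of power type and $N(\rho_0)=\infty$, Lemma 3.7(a) gives $t_{\rm gel}=0$. In the other cases $t_{\rm gel}>0$ by Lemma 3.6. By Lemma 3.8, the conservative solutions combine into one solution $\rho$ on $[0,t_{\rm gel})$. Lemma 3.7 gives $N(\rho_t)<\infty$ there, as well as the upper bound in (c).

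Suppose another solution starts to lose mass at a time $s<t_{\rm gel}$. It equals $\rho$ before $s$ by Lemma 3.8, and at $s$ by (2.4). Lemma 3.6, applied with initial value $\rho_s$, gives a contradiction. This proves (a).

Conservative solutions can be concatenated, so Lemma 3.6 also gives $t_{\rm gel}-t\ge c/N(\rho_t)$. This is the lower bound in (c). Since $N\le M_\beta\le M_q^{\beta/q}$, it implies the divergence in (b). The finiteness in (b) follows from Lemma 3.4 with $\psi=(x\wedge R)^q$, Gronwall's inequality and $R\to\infty$. $\square$

PROOF OF THEOREM 3.1 AND OF THE CONVERGENCE IN THEOREM 3.3. If $\nu>1$, apply Corollary 2.2. If $\nu\le1$ and $N(\rho_0)=\infty$, then $t_{\rm gel}=0$, and Theorem 2.1(c) applies. Apart from (3.2), two cases remain:

(i) $\nu=1$ and $M_\beta(\rho_0)<\infty$, which includes Theorem 3.3;

(ii) $\nu<1$ and $L=0$.

By Theorem 2.1(c), we must show that $\mathbb P(\tau_n\le T)\to0$ for $T<t_{\rm gel}$. Let $B=N(\rho_T)+2$, and take $\sigma$ as in Lemma 3.5. We claim that

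$$
\lim_{R\to\infty}\sup_n\mathbb P\big(N(\xi_\sigma)>N_R(\xi_\sigma)+1\big)=0. \tag{3.9}
$$

In case (i), take $\psi(x)=x^\beta\min(x/R,1)$. Then $N(\xi)\le N_R(\xi)+\langle\psi,\xi\rangle$, and $\langle\psi,\rho_0\rangle\to0$ as $R\to\infty$. So (3.9) follows from (3.4) with $q=\beta+1$. In case (ii), (3.3) and dominated convergence give $\langle\varphi_R,\rho_0\rangle\to0$. So (3.9) follows from (3.5).

Suppose $\limsup_n\mathbb P(\tau_n\le T)>0$. On $\{\tau_n\le T\}$ we have $N(\xi_\sigma)>B$. By (3.9), there is a fixed $R$ for which the events

$$
A_n=\{B<N(\xi_\sigma)\le N_R(\xi_\sigma)+1\}
$$

satisfy $\limsup_n\mathbb P(A_n)>0$. On $A_n$ we have $\|\xi_\sigma\|\le R^\beta+1$. Lemma 2.5 yields a conservative solution on some $[0,T']$ with $T'\le T$, and it equals $\rho$ by uniqueness.

The family $\{\varphi_S:S\le R\}$ is compact in the supremum norm, so $N_R$ is weakly continuous. Therefore

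$$
N(\rho_T)\ge N_R(\rho_{T'})\ge B-1=N(\rho_T)+1.
$$

This contradiction proves the convergence.

Finally, assume (3.2). Then $N(\rho_0)<\infty$, so $t_{\rm gel}>0$. Choose $1\le R_k\to\infty$ with $R_k^\beta\rho_0([R_k,\infty))\ge L/2$, and put $n_k=\lceil R_k^\beta\rceil\le2R_k^\beta$. With probability at least $1-e^{-L/2}$, some initial particle has size at least $R_k$.

After $j$ self-interactions, this particle has size at least $2^jR_k$. Its next self-interaction then occurs at rate at least $\kappa2^{j\beta-1}$. Conditionally on the presence of such a particle, $\tau_{n_k}$ is therefore stochastically dominated by

$$
\frac2\kappa\sum_{j\ge0}2^{-j\beta}E_j,
$$

where the $E_j$ are independent standard exponential variables. This sum does not depend on $k$, and it is smaller than any given $\delta>0$ with positive probability. $\square$

3.5. *Comments.* For $X=\mathbb N$ we always have $\|\xi_t\|\ge1$. Theorem 2.1(a) and the Markov property then give $\mathbb P(\tau_n>2kC_0)\le2^{-k}$. So in the discrete case the convergence holds in every $L^q$, $q<\infty$.

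For $K=xy$, the identification of $t_{\rm gel}$ with the blow-up time of the second moment of $c$ is classical; see [1, 12]. The proof of Lemma 3.7(a) for $\nu=1$ uses the same Riccati mechanism. We know of no earlier proof of this identification for kernels such as $(xy)^{\alpha/2}$ with $1<\alpha<2$.

Comparing solutions through weighted integrals of their tails is the method of Fournier and Laurençot [9], who assume a finite moment of order $\alpha$. Lemma 3.8 adapts it to the weaker bound on $\|\rho\|$. Its discrete part is the usual total variation argument, as in [13]. The logarithmic interpolation in Lemma 3.7(b) is modelled on [3].

**4. Explosion before gelation.** The failure in case (3.2) is caused by the initial data. We now show that the kernel alone can also cause it.

THEOREM 4.1. *Let $X=\mathbb N$ and $\rho_0=\delta_1$. There are a symmetric kernel $K(x,y)\ge(x\wedge y)^2$, a time $t_0>0$ and a sequence $n_j\to\infty$ with the following properties.*

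(a) *A solution exists on $[0,t_0]$, and every solution is conservative there.*

(b) *$\tau_{n_j}\to0$ in probability.*

4.1. *The kernel.* Put $u_m=4m-1$ and $v_m=4m+1$ for $m\ge1$. Given $1=k_1\le k_2\le\cdots$, set $\Lambda_m=2^mk_m(k_m+4m+2)$. Let $K=(x\wedge y)^2+K_*$, where $K_*$ is symmetric,

$$
K_*(2,u_m)=K_*(2,v_m)=k_m,\qquad K_*(u_m,v_m)=\Lambda_m,
$$

and $K_*$ vanishes on all other pairs. Let $K^{(j)}$ be the kernel in which only the additional terms with $m\le j$ are kept. All these kernels satisfy (2.1) with $\beta=1$.

Odd clusters grow quickly by absorbing clusters of size 2. In the equation, this growth is interrupted by the still faster reactions $u_m+v_m\to8m$. In the process, such a reaction changes only one of the two particles, so it cannot remove the last large odd particle.

LEMMA 4.2. *There are absolute constants $t_0,C>0$ such that every solution for $K$ or $K^{(j)}$ satisfies $\rho_t(X)=1$ and $M_1(\rho_t)\le C$ for $t\le t_0$.*

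PROOF. We treat $K$; for $K^{(j)}$, omit the terms with $m>j$. Write $c_x=\rho_t(\{x\})/x$. For $t\le1$, define

$$
A_m=\int_0^tk_mc_2c_{u_m}\,ds,\qquad A'_m=\int_0^tk_mc_2c_{v_m}\,ds,\qquad D_m=\int_0^t\Lambda_mc_{u_m}c_{v_m}\,ds,
$$

$$
G_x=\frac12\int_0^t\sum_{y+z=x}(y\wedge z)^2c_yc_z\,ds.
$$

Put $f=c_{u_m}(k_mc_2-\Lambda_mc_{v_m})$, $h=k_m/\Lambda_m$ and $\ell=k_m+v_m$. Since the mass is at most 1, (1.1) gives $\dot c_{v_m}\ge f-\ell c_{v_m}$. Also, $f\le0$ whenever $c_{v_m}\ge h$. Therefore $f\le\frac d{dt}(c_{v_m}\wedge h)+\ell h$ almost everywhere, and

$$
A_m-D_m\le h(1+\ell)=2^{-m}.
$$

At each of the sizes $v_m$ and $u_m$, the total loss is at most the total gain. With $A'_0=0$, this gives

$$
A'_m\le G_{v_m}+2^{-m},\qquad A_m+D_m\le G_{u_m}+A'_{m-1}. \tag{4.1}
$$

Let $R\ge1$, $\psi(x)=x\wedge R$ and $Z(t)=\langle\psi,\bar\rho_t\rangle$. Since $x[\psi(x+y)-\psi(x)]\le\psi(x)\psi(y)$, we obtain from (2.4) and (4.1)

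$$
\begin{aligned}
Z(t)&\le1+\int_0^tZ^2\,ds+2\sum_m\psi(v_m)^2(A_m+A'_m+D_m)\\
&\le C+\int_0^tZ^2\,ds+C\sum_x\psi(x)^2G_x.
\end{aligned}
$$

For $y\le z$ we have $\psi(y+z)\le2\psi(z)$ and $y\psi(z)\le z\psi(y)$. Hence $y^2\psi(y+z)^2\le4y\psi(y)\,z\psi(z)$, and the last sum is at most $2\int_0^tZ^2ds$.

Thus $Z(t)\le C+C\int_0^tZ^2ds$. This bounds $Z$ on some interval $[0,t_0]$, uniformly in $R$. Let $R\to\infty$. $\square$

4.2. *Proof of Theorem* 4.1. (a) Theorem 3.3 applies to $K^{(j)}$, so $M_1$ diverges at the gelation time of this kernel. By Lemma 4.2, that time exceeds $t_0$. Lemma 2.4, applied to the solutions for $K^{(j)}$, gives a solution for $K$ on $[0,t_0]$. Together with Lemma 4.2, this proves (a) for any choice of $(k_m)$.

(b) Suppose $k_1,\dots,k_j$ have been chosen. Put

$$
\delta=j^{-1/2},\qquad B=j^{1/4},\qquad\sigma=\inf\{t:\|\xi_t\|>B\}.
$$

Call a particle *active* if its size is odd and at least $4j+3$. Let $\sigma'$ be the first time an active particle is present. Up to that time, the process evolves as it does for $K^{(j)}$.

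*Choice of $n_j$.* We claim that $\mathbb P(\sigma\wedge\sigma'>\delta)\to0$ as $n\to\infty$. Otherwise Lemma 2.5 gives a conservative solution for $K^{(j)}$ on $[0,\delta]$ with $c_{4j+3}(\delta)=0$. But, with a constant $C_j$,

$$
\dot c_1\ge-C_jc_1,\qquad \dot c_x\ge\tfrac12c_1c_{x-1}-C_jx\,c_x\quad(x\ge2).
$$

So all $c_x$ are positive at positive times, which proves the claim. Fix $n=n_j\ge j$ with $\mathbb P(\sigma\wedge\sigma'>\delta)\le1/j$.

*Choice of $k_{j+1}$.* Call the jumps generated by $K^{(j)}$ *slow*, and those generated by $K-K^{(j)}$ *fast*. Before $\sigma$, all sizes are at most $nB$. Hence at most $n^2B$ jumps occur up to $\sigma$, and the total rate of slow jumps before $\sigma$ has a bound $\lambda$ that is already determined.

Call a state *unstable* if it contains both an active particle and a particle of size 2. Its jump rate is at least $k_{j+1}/(2n)$. The mean time spent in unstable states before $\sigma$ is therefore at most $2n^3B/k_{j+1}$. Choose $k_{j+1}\ge\max(k_j,2jn^3B\lambda)$. Then the probability of a slow jump from an unstable state before $\sigma$ is at most $1/j$, whatever the later choices are.

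*Conclusion.* This defines $K$. For $n=n_j$, each of the following events has probability tending to 1 as $j\to\infty$.

(i) $\sigma\wedge\sigma'\le\delta$, and no slow jump from an unstable state occurs before $\sigma$. This follows from the two choices above.

(ii) An active particle is present throughout $[\sigma',\sigma\wedge2\delta)$. Indeed, a fast jump never removes the last active particle. If that particle has size $x$, it can become even only by choosing an odd partner. Before $\sigma$, this happens at rate at most

$$
\sum_{y\le4j+1}y\,\xi_t(\{y\})+\frac xn\le B\,[2+\log(4j+1)],
$$

and $\delta B\log j\to0$.

(iii) Either $\sigma\le2\delta$, or at least $n\delta/8$ jumps $1\to2$ occur during $(\delta,2\delta)$. Indeed, a particle of size 1 jumps at rate at most 1. With probability at least $1-4\delta$, at least $n/2$ such particles remain until $\sigma\wedge2\delta$. While they do, jumps $1\to2$ occur at total rate at least $n/4$. Compare with a Poisson process and use $n\delta\to\infty$.

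Suppose that (i)–(iii) hold and $\sigma>2\delta$. During $(\delta,2\delta)$, every state containing a particle of size 2 is unstable, so only fast jumps occur from it. Jumps $1\to2$ are slow. Hence each particle of size 2 created in this interval, except possibly the last, makes a fast jump before the next one is created. This takes it to a size above $4j$. Therefore

$$
\|\xi_{2\delta}\|\ge4j\Big(\frac\delta8-\frac1n\Big)\ge\frac{\sqrt j}2-4.
$$

For large $j$ this exceeds $B$, contradicting $\sigma>2\delta$. So $\mathbb P(\sigma>2\delta)\to0$. Finally, Theorem 2.1(a) gives $\mathbb E(\tau_{n_j}-\sigma)\le C_0/B\to0$. $\square$

**5. Concluding remarks.** Under (2.1), one inequality in the conjecture (1.4) always holds, while the other can fail. For kernels of power type, (3.2) is the only exception.

Some cases are not decided here. The kernel of Theorem 4.1 is not homogeneous. For monodisperse data and continuous homogeneous kernels with $\alpha>1$ and $K(1,1)>0$, we have proved (1.4) when $K(1,y)=O(y)$, and when $K(1,y)$ has a nondecreasing minorant $g$ with $\int^\infty dy/g<\infty$. Intermediate growth, such as $y\log y$, and strongly oscillating growth remain open. We have also not treated kernels that vanish on the diagonal, or the order of the fluctuations of $\tau_n$ around $t_{\rm gel}$.
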